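# Statistical attractors created by rank one noise: universality, classification and sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yarmola constructed a random perturbation of the Cat Map, with noise along one vector field, whose only stationary measure lives on a segment. We determine which diffeomorphisms, in any dimension, admit arbitrarily small perturbations of this kind at a hyperbolic fixed point. Our perturbations synchronize all orbits exponentially fast. For Anosov diffeomorphisms of $\mathbb T^2$ we find a single log-Lipschitz field that works at every small noise level, and we give a necessary and sufficient condition for a smooth field to produce a global statistical attractor. For Yarmola's family this gives the exact threshold $\varepsilon^2\ge 6\sigma^2\log\lambda$.

## 1. Introduction

Let $M$ be a closed connected Riemannian manifold of dimension $d\ge2$ that carries a nowhere vanishing vector field, and let $m$ be normalized volume. Let $f$ be a $C^\infty$ diffeomorphism and $V$ a unit vector field with flow $\varphi_t$. The *rank one perturbation* $(V,\varepsilon)$ of $f$ is the Markov chain
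$$X_n(x)=F^n_\omega(x)=F_{t_n}\circ\dots\circ F_{t_1}(x),\qquad F_t=\varphi_t\circ f,$$
where the entries of $\omega=(t_1,t_2,\dots)$ are independent and uniform on $[-\varepsilon,\varepsilon]$.

The support of a singular measure $\mu$ is a *global statistical attractor* if, for every $x$, the Cesàro averages of the laws of $X_n(x)$ converge to $\mu$. Equivalently, $\mu$ is the only stationary probability measure.

### Previous results

Yarmola [14] gave generic non-tangency conditions under which all stationary measures are absolutely continuous, for toral automorphisms and for Anosov maps with codimension one stable foliation. In [15] she constructed a global statistical attractor for the Cat Map, using a field tangent to the Gaussian curves $y=ce^{-x^2/2\sigma^2}$ near the fixed point. The field depends on $\varepsilon$, the hypotheses are only sufficient, and no rate of convergence is given. She remarks, without proof, that the construction extends to other Anosov maps. To my knowledge, [15] is the best previous result on such attractors.

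Two later developments are related.

- Stationary measures on surfaces are studied in [4, 5]. The trichotomy of [4] has a non-random stable direction as one of its alternatives, and the expansion hypothesis of [5] excludes that alternative. All singular measures below belong to it.
- The sign of a transverse Lyapunov exponent is a standard test for attraction to a *given* invariant set [1, 2]. Zero exponents are treated for interval and circle maps in [9, 10].

### New results

Say that $(V,\varepsilon)$ **collapses $f$ onto the arc $I$** if $I$ is a smooth arc, $I$ is the support of a stationary measure $\mu$, and for some $C$ and $\theta<1$,
$$\mathbb E\,d\big(X_n(x),X_n(x')\big)\le C\theta^n\qquad\text{for all }x,x'\in M,\ n\ge0.\tag{1}$$
Taking $x'$ with law $\mu$ shows that every initial law converges to $\mu$ exponentially in Wasserstein distance, with no averaging. In particular $I$ is a global statistical attractor. By Borel–Cantelli, every orbit almost surely approaches $I$ exponentially fast.

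**Theorem 1.** *Suppose that the fixed point set of $f$ has empty interior, and let $p$ be a fixed point. Consider the conditions:*

- **(E)** *$Df_p$ has a real eigenvalue in $(-1,1)$.*
- **(R)** *For every $x\in M$ and $\delta>0$ there is a $\delta$-pseudo-orbit from $x$ to $p$.*

*If (E) and (R) hold, then for every small $\varepsilon>0$ some $C^\infty$ unit field collapses $f$ onto an arc through $p$ of length $O(\varepsilon)$.*

*Conversely, suppose that $p$ is hyperbolic, and that smooth perturbations $(V_k,\varepsilon_k)$ with $\varepsilon_k\to0$ have global statistical attractors which are arcs shrinking to $p$. Then (E) and (R) hold.*

Condition (R) holds whenever $f$ is transitive or volume preserving, so no global hyperbolicity is needed. For example, the theorem applies to the standard map with any nonzero parameter. A hyperbolic automorphism of $\mathbb T^d$ admits such perturbations exactly when it has a real contracting eigenvalue.

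**Theorem 2.** *Let $f$ be an Anosov diffeomorphism of $\mathbb T^2$ with a fixed point $p$. There is a single log-Lipschitz unit field $V$, smooth outside an arc, such that for every small $\varepsilon$ the perturbation $(V,\varepsilon)$ collapses $f$ onto an arc through $p$ of length $O(\varepsilon)$. The zero-noise limit is therefore $\delta_p$. If $f$ is linear, no Lipschitz field has this property.*

For the classification, let $f$ be Anosov on $\mathbb T^2$ and let $V$ be smooth. Put
$$S=\{x:V(x)\in E^s(x)\},\qquad K=\{x:F^n_\omega x\in S\text{ for all }n\ge1\text{ and all }\omega\}.$$
Let $\Lambda$ be the closure of the set of forward $f$-recurrent points of $K$. If $DF$ maps $E^s(x)$ to $E^s(Fx)$, its normal multiplier is
$$N(F,x)=|\det DF(x)|\,/\,\|DF|E^s(x)\|.$$
For a periodic orbit $O\subset K$, the closure $I(O)$ of the set reachable from $O$ is a finite union of stable segments, and it carries a unique stationary measure $\mu_O$ (§5.1). Set
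$$\chi(O)=\int\mathbb E\log N(F_{t_1},x)\,d\mu_O(x).$$
Call $O$ a **trap** if $\chi(O)\le0$. An *empirical limit* is a weak limit point of $\frac1n\sum_{j<n}\delta_{X_j}$.

**Theorem 3.** *There is $\varepsilon_1\in(0,\infty]$, depending only on $f$ and the metric and infinite if $\|Df|E^s\|<1$, such that the following holds. Let $\varepsilon<\varepsilon_1$, and let $V$ be a $C^\infty$ unit field that is neither everywhere tangent to $E^s$ nor everywhere tangent to $E^u$.*

1. *There are finitely many traps. For fixed $V$ and small $\varepsilon$ there are none.*
2. *If there is no trap, there is a unique absolutely continuous stationary measure. It has full support, and for $m$-a.e. $x$ it is almost surely the only empirical limit.*
3. *If there is a trap, there is no absolutely continuous stationary measure. For $m$-a.e. $x$, almost surely every empirical limit is a convex combination of the measures $\mu_O$ of the traps.*
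4. *There is a global statistical attractor if and only if $\Lambda$ is a single trap $O$. The attractor is then $I(O)$.*

No assumption is made on the size or shape of $\Lambda$. Thus periodic stable segments are the only way for singular statistics to be visible from a set of positive area.

**Corollary 4.** *Let $f(x,y)=(x/\lambda,\lambda y)$ be the Cat Map in orthonormal eigencoordinates, and let $a=\varepsilon/(1-\lambda^{-1})$. Let $V$ be a smooth unit field tangent to the curves $y=ce^{-x^2/2\sigma^2}$ for $|x|\le a$ and small $|y|$. Suppose that the fixed point is the only full $f$-orbit in $S$. Then $[-a,a]\times\{0\}$ is a global statistical attractor if and only if*
$$\varepsilon\ge\sigma\sqrt{6\log\lambda}\approx2.40\,\sigma .$$
*Below this threshold, conclusion 2 of Theorem 3 holds.*

The hypothesis on $S$ holds when the tangencies lie in a small neighbourhood of the fixed point, as in [15]. That paper needs $\varepsilon>3\sigma\sqrt{4\log\lambda/(1-\lambda^{-2})}\approx6.37\,\sigma$, together with several further inequalities.

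The Gaussian profile in §2 comes from [15], and the set $K$ is a variant of the deficient set of [14]. The main new tools are a steering construction (Lemma 6), an isolation lemma (Lemma 8) and an inequality for empirical limits (Lemma 9). Throughout, $C$ and $c$ denote positive constants that may change from line to line.

## 2. A local trap

Assume (E), and let $\xi$ be a real eigenvalue of $Df_p$ of least modulus. No power $\xi^j$ with $j\ge2$ is an eigenvalue. Under this non-resonance condition there is a $C^\infty$ locally invariant curve through $p$ tangent to a $\xi$-eigenvector [6].

Take tubular coordinates $(s,y)\in\mathbb R\times\mathbb R^{d-1}$ around this curve, with $|s|\le5a\le1$, $p=(0,0)$, and $s$ equal to arc length on $\{y=0\}$. For small $a$ we have $f(s,0)=(g(s),0)$, with $g(0)=0$ and $|g'|\le\varrho<1$. There is $L\ge1$ such that, for $|s|\le 4a$ and small $y$, the point $(s',y')=f(s,y)$ satisfies
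$$|s'-g(s)|\le L|y|,\qquad |y'|\le L|y|.$$
Put $\varepsilon_0=(1-\varrho)a/10$.

We use two model fields, each normalized to unit length. Each has a first integral $w$:
$$\begin{aligned}
&\text{(G)}&&\partial_s-2Bs\;y\cdot\partial_y,&&w=e^{Bs^2}|y|,\\
&\text{(LL)}&&\partial_s+2s\log|y|\;y\cdot\partial_y,\qquad&&w=|y|^{\frac12\exp(-s^2)}.
\end{aligned}$$
Field (LL) is log-Lipschitz, so by Osgood's theorem it has a unique continuous flow. Write $T(\alpha,\eta)=\{|s|<\alpha,\ w<\eta\}$.

Given $A>0$, take $B=A/(1-\varrho^2)$ in (G). For either model and all small $\eta$, on $T(4a,3\eta)$,
$$|y|\le w,\qquad |ds(V)-1|\le Cw\le\tfrac12,\qquad w\circ f\le2Le^{-As^2}w.\tag{2}$$
The first two bounds are immediate; for (LL), use $w\ge|y|^{1/2}$. For (G), the third follows from $w\circ f\le L|y|e^{B(\varrho|s|+L|y|)^2}$. For (LL), put $\ell=-\log|y|$. Then
$$\log\frac{w\circ f}{w}\le\tfrac12\log L-\tfrac\ell2\big(e^{-\varrho^2s^2}-e^{-s^2}\big)+O(\ell|y|)\le\log(2L)-c\,\ell s^2,$$
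and $c\ell\ge A$ for small $\eta$. Note that the field (LL) does not depend on $A$.

Both models extend to $M$. The tube is contractible and $\mathbb R^d\setminus\{0\}$ is connected, so a nowhere vanishing field can be deformed inside the tube until it equals $\partial_s$ near $\{|s|\le4a,\ y=0\}$. Add the $\partial_y$ term with a cutoff, and normalize.

It is convenient to use $G_t=f\circ\varphi_t$, the maps that drive the chain $Y_n=f(X_n)$. Let $\varepsilon\le\varepsilon_0$ and let $\eta$ be small. For the model fields, (2) gives
$$|s(G_tz)|\le\varrho|s(z)|+2\varepsilon+3L\eta\le\varrho|s(z)|+\tfrac14(1-\varrho)a\qquad(z\in T(3a,3\eta),\ |t|\le\varepsilon).\tag{3}$$

**Lemma 5.** *Let $\varepsilon\le\varepsilon_0$ and $4L\sqrt{\pi/A}\le\varepsilon$, and take $\eta$ so that (2) and (3) hold. Let $V$ be a unit field with a continuous flow that equals a model field on $T(3a/2,\eta)$. Suppose that every point can be moved into $U=T(a,\eta)$ by finitely many maps $G_t$ with $|t|\le\varepsilon$. Then $(V,\varepsilon)$ collapses $f$ onto an arc through $p$ of length at most $2\varepsilon/(1-\varrho)$.*

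*Proof.* Let $\Psi=w/\eta$ on $U$ and $\Psi=1$ elsewhere. For $z\in U$, (3) gives $|s(G_tz)|<a$, so $\Psi(G_tz)\le w(G_tz)/\eta$. The flow preserves $w$ and moves $s$ at speed at least $\frac12$. Hence
$$\mathbb E\,\Psi(G_tz)\le\Psi(z)\,\frac{2L}{2\varepsilon}\int_{-\varepsilon}^{\varepsilon}e^{-As(\varphi_tz)^2}dt\le\Psi(z)\,\frac{2L}{\varepsilon}\sqrt{\pi/A}\le\tfrac12\Psi(z).$$
Since $\Psi\le1$ everywhere, $\Psi(Y_n)$ is a supermartingale.

The probability of entering the open set $U$ by time $n$ is lower semicontinuous in the starting point. By the hypothesis and compactness, there are $n_0$ and $q>0$ such that at time $n_0$ this probability is everywhere at least $q$. Therefore $\mathbb E_z\Psi(Y_{n_0+1})\le(1-q/2)\Psi(z)$ for every $z$. So $\mathbb E\Psi(Y_n)$ decays exponentially, uniformly in $Y_0$.

Let $Z_n$ be the $G$-orbit of $p$ under the same noise. It stays in $U\cap\{y=0\}$. Put $\Delta_n=|s(Y_n)-s(Z_n)|$ if $Y_n\in U$, and $\Delta_n=0$ otherwise. Then
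$$\Delta_{n+1}\le\varrho\Delta_n+C\Psi(Y_n),\qquad d(Y_n,Z_n)\le C\big(\Delta_n+\Psi(Y_n)\big).$$
If $Y_n\in U$, these follow from (2) and $s(\varphi_tz)=s(z)+t+O(w(z))$. Otherwise they hold because $\Psi(Y_n)=1$. Taking expectations and applying the Lipschitz map $f^{-1}$ proves (1).

On $\{y=0\}$ the chain $X_n$ iterates the contractions $s\mapsto g(s)+t$. Their backward compositions converge uniformly to a continuous function on $[-\varepsilon,\varepsilon]^{\mathbb N}$, whose law is stationary. The support of this law is the range of the function. It is a nondegenerate interval containing $0$, inside $\{|s|\le\varepsilon/(1-\varrho)\}$. ∎

## 3. Proof of Theorem 1

We modify the field away from the trap so that the noise can follow pseudo-orbits. Put $R=6(\operatorname{Lip}f+1)$.

**Lemma 6.** *There is $C_*=C_*(d,R)\ge1$ with the following property. Let $V_0$ be a smooth unit field and $Z$ a compact set. For every small $\delta>0$ there are a diffeomorphism $H$, a closed set $Q$ and finitely many points $c_i$ such that $V=H_*V_0/|H_*V_0|$ satisfies:*

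- **(a)** *$H$ is the identity outside $Q$, the set $Q$ lies within $C_*\delta$ of $Z$, and $d(Hx,x)\le C_*\delta$. Also, $H$ maps $V_0$-arcs of length $l$ to $V$-arcs of length at most $C_*(l+\delta)$.*
- **(b)** *Every point of $Z$ is within $2\delta$ of some $c_i$.*
- **(c)** *For every $x$ there is $|t|\le C_*\delta$ with $\varphi_tx\notin Q$.*
- **(d)** *If $x\notin Q$ and $d(x,c_i)\le R\delta/2$, there is $|t|\le C_*\delta$ with $d(\varphi_tx,c_i)\le\delta$ and $f(\varphi_tx)\notin Q$.*

*Proof.* Let $\varphi^0$ be the flow of $V_0$, and let $\{z_i\}$ be a maximal $\delta$-separated subset of $Z$.

*Disjoint discs.* We choose $c_i=\varphi^0_{\sigma_i}(z_i)$, with $|\sigma_i|\le\delta/4$, so that the discs
$$D_i=\{\exp_{c_i}(\delta u):u\perp v_i,\ |u|\le2R\},\qquad v_i=V_0(c_i),$$
are disjoint. Proceed inductively. The number of earlier centres within $5R\delta$ of $z_i$ is bounded in terms of $d$ and $R$. In normal coordinates at $z_i$, measure height along $V_0(z_i)$. Each of the corresponding discs occupies a height interval of length $O(\delta^2)$, while $D_i$ has height $\sigma_i+O(\delta^2)$. So for small $\delta$ a suitable $\sigma_i$ exists.

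Disjointness is an open condition. Since the fixed point set has empty interior, a slight move of the centres gives $f(c_j)\ne c_i$ for all $i,j$. A slight tilt of the $v_i$ then gives $f(c_j)\notin D_i$ for all $i,j$. The centres are still $\delta/3$-separated, and (b) holds.

*Boxes.* Choose $r<\delta$ so that the sets $f(\overline{B(c_j,r)})$ miss all the discs. Then choose $\tau_0<\delta/4$ so small that the boxes
$$\Theta_i(u,\tau)=\varphi^0_\tau(\exp_{c_i}\delta u),\qquad u\perp v_i,\quad|u|\le2R,\quad|\tau|\le\tau_0,$$
are embedded, are disjoint, and miss these sets. Let $Q$ be the union of the boxes. We have $|\partial_\tau\Theta_i|=1$ and $\|\partial_u\Theta_i\|\le2\delta$.

*Funnels.* Let $h_T$ be the flow of $-\zeta(|u|)u$, where $\zeta\ge0$ is smooth, equals $1$ on $[0,R]$, and vanishes near $2R$. Let $T(\tau)\ge0$ be smooth, zero near $\pm\tau_0$ and monotone on each side of $0$, with $R\delta e^{-T(0)}<r$. Define
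$$H(\Theta_i(u,\tau))=\Theta_i(h_{T(\tau)}u,\tau),$$
and let $H$ be the identity outside $Q$.

The path $\tau\mapsto h_{T(\tau)}u$ moves radially in and then out, so its length is at most $4R$, however small $r$ is. Each box crossing therefore adds at most $8R\delta$ to the length of an orbit. A $V_0$-arc of length $\delta$ meets a number of boxes bounded in terms of $d$ and $R$, and by transversality it crosses each at most once. This proves (a).

For (c), follow the $V_0$-orbit of $H^{-1}x$ until just after it leaves its box, and apply $H$. In (d) we have $Hx=x$, and the $V_0$-orbit of $x$ meets $D_i$ within time $R\delta$, at a point with $|u|\le R$. The $H$-image of this point lies in $B(c_i,r)$, and $f(B(c_i,r))$ misses $Q$. The length bound gives (d) after enlarging $C_*$. ∎

**Sufficiency.** Fix $\varepsilon\le\varepsilon_0$ and put $\varepsilon'=\varepsilon/(2C_*)$. Choose $A$ with
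$$4L\sqrt{\pi/A}\le\varepsilon,\qquad 2Le^{-A\varepsilon'^2/4}\le\tfrac12 .$$
Let $V_0$ be a smooth extension of (G). Fix $\eta$ so small that $V_0$ is the model on $T(4a,3\eta)$ and (2), (3) hold. Put
$$Z=M\setminus T(2a,2\eta),\qquad U^+=T(3a,3\eta).$$
Apply Lemma 6 with a small $\delta\le\varepsilon'$. By (a), $V=V_0$ on $T(3a/2,\eta)$. It remains to check the reachability hypothesis of Lemma 5.

*From any point to $U^+$.* Let $z\notin U^+$. Call $c_i$ *attained* if some admissible path from $z$ reaches a point $f(x)\notin Q$ with $d(x,c_i)\le\delta$.

By (c), we can flow from $z$ to a point outside $Q$, and this point lies in $Z$ when $\delta$ is small. By (b) and (d), some $c_i$ is attained in one step, with total flow time at most $2C_*\delta\le\varepsilon$.

Take a $\delta$-pseudo-orbit $x_0=c_i,x_1,\dots,x_k=p$ with $k\geq 1$. Suppose a centre within $2\delta$ of $x_j$ is attained through $f(x)$. Then
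$$d(fx,x_{j+1})\le(3\operatorname{Lip}f+1)\delta .$$
If $x_{j+1}\notin Z$, then $fx\in U^+$ for small $\delta$. Otherwise some centre is within $2\delta$ of $x_{j+1}$, hence within $R\delta/2$ of $fx$, and it is attained by (d). Since $p\notin Z$, we eventually reach $U^+$.

*From $U^+$ to $U$.* First use the field $V_0$. At each step choose $t=\pm\varepsilon'$, with the sign that increases $|s|$. After flowing, $|s|\ge\varepsilon'/2$, so by (2) the step at least halves $w$. By (3), a fixed number $n_1$ of such steps takes any point of $U^+$ into $T(a/2,\eta/2)$.

Now replace each $\varphi^0_t$ by $H\varphi^0_tH^{-1}$. By (a), this moves each point along $V$ for time at most $C_*(\varepsilon'+\delta)\le\varepsilon$. As $\delta\to0$, $H$ and $H^{-1}$ tend uniformly to the identity, while $n_1$ is fixed. So for small $\delta$ all the modified paths end in $U$. Lemma 5 now applies.

**Necessity.** The support $I$ of a stationary measure is mapped into itself by every $F_t$, in particular by $f$. If $I$ is an arc close to the hyperbolic point $p$, this forces $I\subset W^s_{\rm loc}(p)$ and $p\in I$.

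Then $\varphi_{[-\varepsilon,\varepsilon]}p\subset I$, so a short $V$-arc around $p$ is a neighbourhood of $p$ in $I$. The map $f$ sends a shorter $V$-arc into it. Hence $V(p)$ is an eigenvector in $E^s(p)$, which proves (E).

From any $x$, some random orbit of $(V_k,\varepsilon_k)$ comes arbitrarily close to the attractor. Such orbits are pseudo-orbits with jumps at most $\varepsilon_k$. Letting $k\to\infty$ proves (R). ∎

## 4. Proof of Theorem 2

Choose a closed disc $D$ around $p$ such that every forward orbit staying in $D$ converges to $p$. Start with a smooth field transverse to $E^s$. Modify it inside $D$, as in §2, so that it equals (LL) near a short stable arc. This defines $V$, independently of $\varepsilon$.

Given $\varepsilon\le\varepsilon_0$, choose $A$ and $\eta$ as in Lemma 5. If the forward $f$-orbit of a point stays in $D$, it enters $U$. Otherwise it reaches a point where $V$ is transverse to $E^s$. The leaf $W^s(p)$ is dense, so an arbitrarily short move along $V$ lands on it, and iterating $f$ then leads into $U$. Lemma 5 gives the first assertion.

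Now let $f$ be induced by a matrix $\mathsf A$, and let $V$ be Lipschitz. The lift of $F_t$ differs from $\mathsf A$ by a periodic map with Lipschitz constant $O(\varepsilon)$. For small $\varepsilon$, difference vectors in a fixed unstable cone therefore stay in that cone and grow exponentially.

Fix an unstable segment $\Gamma\subset\mathbb R^2$ and any $\omega$. Suppose $x\in\Gamma$ and $d(X_n(x),X_n(p))\to0$. Then the lifts satisfy $\tilde X_n(x)-\tilde X_n(p)-\mathsf A^nk\to0$ for some $k\in\mathbb Z^2$. Distinct points of $\Gamma$ cannot share the same $k$, so there are only countably many such $x$. But (1) and Fubini's theorem would give this convergence for almost every $x\in\Gamma$, for almost every $\omega$. So (1) fails. ∎

## 5. Proof of Theorem 3

### 5.1 Preliminaries

We use these standard facts about a smooth Anosov diffeomorphism of $\mathbb T^2$.

- It is transitive, its stable leaves are dense injectively immersed lines, and $E^s,E^u$ are orientable [8].
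- The bundles $E^s$ and $E^u$ are $C^1$ [11].
- For every open ball $\mathcal B$, the set $\{x:f^jx\notin\mathcal B\text{ for }0\le j\le n\}$ has exponentially small area. This follows from the large deviation bound for the fully supported SRB measure [16].

We also use two facts about the chain. Almost surely, every empirical limit is stationary [3]. By Lévy's zero–one law:

**(Z)** If a shift-invariant event has probability at least $c>0$ from every point of a set, then it occurs almost surely on the event that this set is visited infinitely often.

Let $e$ be a unit $C^1$ field spanning $E^s$, with flow $\psi_t$. Choose $\varepsilon_1$ so that for $\varepsilon<\varepsilon_1$, any composition of $n$ maps $\psi_t\circ f$ with $|t|\le\varepsilon$ contracts stable vectors by $C\theta^n$, where $\theta<1$. This is possible by continuity, applied to an iterate of $f$ that contracts $E^s$. If $\|Df|E^s\|<1$, no restriction on $\varepsilon$ is needed. Summing a geometric series shows that such a composition has the form
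$$x\mapsto\psi_{r(x)}(f^nx),\qquad r\text{ continuous},\quad|r|\le R_0,\tag{4}$$
with $R_0$ independent of $n$.

The set $K$ is closed, $F_tK\subset K$, and $f\Lambda=\Lambda$. On any stable arc contained in $K$ we have $F_t=\psi_{\pm t}\circ f$ with a constant sign. So $F^n_\omega$ contracts such arcs by $C\theta^n$.

For $z\in\Lambda$, let $I_n(z)$ be the set of all points $F^n_\omega(f^{-n}z)$. These sets are increasing stable arcs in $K\cap S$, and
$$\psi_{[-\varepsilon,\varepsilon]}z\subset I_n(z)\subset\psi_{[-R_0,R_0]}z .$$
By contraction they converge, uniformly in $z$, to a compact arc $I(z)$. Hence $I(z)$ depends continuously on $z$ in the Hausdorff metric, and $F_tI(z)\subset I(fz)$.

For a compact invariant set $Y\subset\Lambda$, the set $I(Y)=\bigcup_{z\in Y}I(z)$ is compact and is mapped into itself by every $F_t$. For a periodic orbit $O$, the segments of $I(O)$ are disjoint, cyclically permuted and contracted. So $I(O)$ carries a unique stationary measure $\mu_O$, whose support is $I(O)$.

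Since $S\ne\mathbb T^2$, there is a ball $\mathcal B$ whose closure misses $f^{-1}S\supset K$. Fix $\gamma>0$, independent of $\varepsilon$, such that
$$N(f^n,x)\ge ce^{2\gamma n},\qquad m(A_n)\le Ce^{-2\gamma n},\tag{5}$$
where $A_n=\{x:f^jx\notin\mathcal B\text{ for }0\le j\le n\}$. In particular $m(K)=0$.

### 5.2 Stationary measures

**Lemma 7.**

- **(i)** *At most one ergodic stationary measure $\mu_*$ is not carried by $K$. If it exists, it is absolutely continuous and has full support. No other stationary probability measure is absolutely continuous.*
- **(ii)** *Almost surely, if some empirical limit is not carried by $K$, then $\mu_*$ exists and is the only empirical limit.*
- **(iii)** *Every stationary measure carried by $K$ is carried by $I(\Lambda)$.*

*Proof.* (i) The line field $\mathbb RV$ is not $Df$-invariant. Otherwise, choose a point with dense backward orbit at which $V\notin E^u$. Along this backward orbit $V$ approaches $E^s$, so $V$ is tangent to $E^s$ everywhere, contrary to hypothesis.

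Thus, for some $x$, the map $(t_1,t_2)\mapsto F^2_\omega x$ is a local diffeomorphism at $(0,0)$. Consequently there are nonempty open sets $B_0,B_1$ with
$$\mathbb P(X_2(x)\in\cdot\,)\ge c\,m|_{B_1}\qquad(x\in B_0).\tag{6}$$

From any $x\notin K$ one can reach every point of some arc transverse to $E^s$. This arc crosses the stable leaf of a point with dense forward orbit, so the set reachable from $x$ is dense. Hence a stationary measure not carried by $K$ has full support, and by (6) it dominates a multiple of $m|_{B_1}$. Distinct ergodic measures are mutually singular, so $\mu_*$ is unique.

The chain preserves absolute continuity, so the absolutely continuous part of $\mu_*$ is stationary. It is nonzero, hence equals $\mu_*$ by ergodicity. The last assertion follows from ergodic decomposition and $m(K)=0$.

(ii) Such a limit dominates a multiple of $\mu_*$, so the orbit visits $B_0$ infinitely often. By the ergodic theorem, the empirical measures converge almost surely to $\mu_*$ from $\mu_*$-a.e. point, hence from $m$-a.e. point of $B_1$. Apply (6) and (Z).

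(iii) Let $x\in K$. By Poincaré recurrence, every $f$-invariant measure on $K$ is carried by $\Lambda$. So $\operatorname{dist}(f^nx,\Lambda)\to0$ in Cesàro mean.

The points reachable from $x$ at time $n$ form a stable arc in $K$ that contains $f^nx$ and has length at most $2R_0$. Contracting this arc for $k$ more steps gives
$$\operatorname{dist}(X_{n+k},I(\Lambda))\le C\theta^k+C_k\operatorname{dist}(f^nx,\Lambda).$$
So $\operatorname{dist}(X_n,I(\Lambda))\to0$ in Cesàro mean. Integrate against the stationary measure. ∎

### 5.3 Where the noise can change the normal expansion

Let $e^\perp$ be a unit $C^1$ field orthogonal to $e$. Put
$$\beta=\langle V,e^\perp\rangle,\qquad b=d\beta(e^\perp).$$
Then $S=\{\beta=0\}$, and $b$ is continuous.

**Lemma 8.** *If $z\in\Lambda$ and $b$ does not vanish identically on $I(z)$, then $z$ is periodic and isolated in $\Lambda$.*

*Proof.* Choose an interior point $x$ of $I(z)$ with $b(x)\ne0$. By the implicit function theorem, $S$ is a single curve near $x$, so near $x$ it coincides with $I(z)$.

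For all $z'$ in some open neighbourhood $\mathcal U$ of $z$ in $\Lambda$, the arc $I(z')\subset S$ passes near $x$, and therefore meets $I(z)$. Hence $\mathcal U\subset W^s(z)$.

Let $z'\in\mathcal U$ be recurrent. Then $f^kz'\in\mathcal U$ for some $k\ge1$, so $f^k$ preserves the leaf $W^s(z)$. This leaf then contains exactly one periodic point, which attracts the whole leaf under $f^k$. Being recurrent, $z'$ is that point. Recurrent points are dense in $\mathcal U$, so $\mathcal U$ is a single periodic point. ∎

The set $\{z\in\Lambda:\max_{I(z)}|b|\ge\gamma/\varepsilon\}$ is compact. By Lemma 8 it is a finite set of isolated periodic points. Let $\mathcal O$ be the set of their orbits, and let $\Lambda_1$ be the rest of $\Lambda$, which is compact and invariant. Then
$$I(\Lambda)=I(\Lambda_1)\sqcup\bigsqcup_{O\in\mathcal O}I(O).\tag{7}$$
The union is disjoint: if $I(z)$ meets $I(O)$, then $f^nz$ converges to the isolated orbit $O$, so $z\in O$.

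We claim that
$$N(F^n_\omega,x)\ge c\,e^{-\gamma n}N(f^n,x)\qquad(x\in I(\Lambda_1)).\tag{8}$$
At points of $S$ we have $V=\pm e$ and $\operatorname{div}V=\pm\operatorname{div}e+b$. Unit flows preserve length along their orbits, and $|b|\le\gamma/\varepsilon$ on $I(\Lambda_1)$. So by Liouville's formula, replacing one $\varphi_t$ by the corresponding $\psi_{\pm t}$ changes the normal multiplier by a factor of at most $e^{\gamma}$.

After all $n$ replacements we have a map of the form (4). Near $x$ it acts on local stable leaves as $\psi_r\circ f^n$ does, with $r=r(x)$ frozen. So the two maps have the same normal multiplier at $x$. Since $N(\psi_r,\cdot)$ is bounded below for $|r|\le R_0$, (8) follows.

By (5) and (8), every periodic orbit in $\Lambda_1$ has $\chi\ge\gamma$. So all traps belong to the finite set $\mathcal O$, which is empty if $\varepsilon\sup|b|<\gamma$. **This proves part 1.**

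### 5.4 An inequality for empirical limits

The next lemma plays the role that entropy inequalities play for empirical measures of deterministic systems [7].

**Lemma 9.** *For $m$-a.e. $x$, almost surely every empirical limit $\nu$ carried by $K$ satisfies*
$$\gamma\,\nu(I(\Lambda_1))+\sum_{O\in\mathcal O}\chi(O)\,\nu(I(O))\le0.\tag{9}$$

*Proof.* Fix $n$. On $I(\Lambda)\times[-\varepsilon,\varepsilon]^n$ define a positive weight
$$W(x,\omega)=\begin{cases}e^{\gamma n},&x\in I(\Lambda_1),\\ N(F^n_\omega,x),&x\in I(O),\ O\in\mathcal O.\end{cases}$$
It is continuous by (7).

*Step 1.* We show that for every $y\in\mathbb T^2$, writing $x=(F^n_\omega)^{-1}y$,
$$\mathbb E\left[\frac{1_{I(\Lambda)}(x)\,W(x,\omega)}{|\det DF^n_\omega(x)|}\right]\le C_0,\tag{10}$$
where $C_0$ is independent of $n$ and $y$.

Fix $t_1,\dots,t_{n-1}$, and regard $x=x(t)$ as a function of $t=t_n$. Let $E=\{t:x(t)\in I(\Lambda)\}$. The map $t\mapsto x(t)$ is injective on $E$, because $t\mapsto F_tx'$ is injective for $x'\in K$.

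For $t\in E$, the velocity $\dot x=-(DF^n_\omega)^{-1}V(y)$ is a stable vector of length $N(F^n_\omega,x)/|\det DF^n_\omega(x)|$. So the average over $t_n$ in (10) equals
$$\frac1{2\varepsilon}\int_E\frac{W(x,\omega)}{N(F^n_\omega,x)}\,|\dot x|\,dt.$$
Each $I(O)$ contributes at most $\operatorname{length}(I(O))/2\varepsilon$.

On $I(\Lambda_1)$, (8) bounds the ratio $W/N$ by $Ce^{2\gamma n}/N(f^n,x)$. By (4), the point $z=f^nx$ lies in $\Gamma=\psi_{[-R_0,R_0]}y\cap f^nK$. Changing variables from $x$ to $z$ bounds the contribution of $I(\Lambda_1)$ by
$$Ce^{2\gamma n}\int_\Gamma|\det Df^{-n}(z)|\,d\ell(z),\tag{11}$$
where $\ell$ is arc length.

Thicken $\Gamma$ by unstable arcs of a fixed small length. These arcs shrink exponentially under $f^{-1}$. Hence $\det Df^{-n}$ has bounded distortion along them, and the thickened set lies in $f^nA_n$.

The thickening is parametrized by the unit stable and unstable flows on a fixed rectangle. As $y$ varies, these parametrizations form a compact family of $C^1$ local diffeomorphisms. Their Jacobians are therefore bounded below, and their multiplicities are bounded above. So the integral in (11) is at most
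$$C\int_{f^nA_n}|\det Df^{-n}|\,dm=C\,m(A_n)\le Ce^{-2\gamma n}.$$
This proves (10).

*Step 2.* Extend $W$ to a continuous positive function on $\mathbb T^2\times[-\varepsilon,\varepsilon]^n$. In (10), replace the indicator by $e^{-k\operatorname{dist}(x,I(\Lambda))}$. The resulting continuous functions of $y$ decrease, as $k\to\infty$, to the left side of (10). By compactness, one of them is everywhere below $C_1=C_0+1$.

Absorb that exponential factor into $W$, which leaves $W$ unchanged on $I(\Lambda)$. A change of variables now gives, for every $h\ge0$,
$$\int\mathbb E\big[W(x,\omega)\,h(F^n_\omega x)\big]\,dm(x)\le C_1\int h\,dm.\tag{12}$$

*Step 3.* Let $X_0$ have law $m$, and put $W_j=W(X_j;t_{j+1},\dots,t_{j+n})$. Iterating (12) gives $\mathbb E\prod_{j<k}W_{jn}\le C_1^k$. By Markov's inequality and Borel–Cantelli, almost surely
$$\limsup_{k\to\infty}\frac1k\sum_{j<k}\log W_{i+jn}\le\log C_1$$
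for $i=0$. The same holds for $0<i<n$, since $X_i$ has an absolutely continuous law.

By the strong law for bounded martingale differences, we may replace $\log W_{i+jn}$ by $\overline W(X_{i+jn})$, where $\overline W(x)=\mathbb E\log W(x,\omega)$ is continuous. Averaging over $i$ shows that every empirical limit satisfies $\int\overline W\,d\nu\le\log C_1$.

If $\nu$ is carried by $K$, then it is carried by $I(\Lambda)$, and its restriction to each $I(O)$ is a multiple of $\mu_O$. So $\int\overline W\,d\nu$ equals $n$ times the left side of (9). Since $C_1$ does not depend on $n$, letting $n\to\infty$ proves (9). ∎

### 5.5 Behaviour near a trap

Correcting a logarithmic distance by the solution of a Poisson equation, as we do next, is a standard device; compare [2, 10].

**Lemma 10.** *Let $O$ be a trap.*

- **(i)** *No stationary measure has full support.*
- **(ii)** *Suppose $\chi(O)<0$. Almost surely, if some empirical limit charges $I(O)$, then $\operatorname{dist}(X_n,I(O))\to0$ exponentially.*

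*Proof.* Let $k$ be the period, let $I=I(q)$ for some $q\in O$, and write $\chi=\chi(O)$. Take smooth flow-box coordinates $(s,y)$ near $I$, with $V=\partial_s$ and $I\subset\{y=0\}$.

For $n$ a multiple of $k$, $F=F^n_\omega$ and $s\in I$, put $J(F,s)=|\partial_y(y\circ F)(s,0)|$. This cocycle is cohomologous to $N$. So the Lipschitz function $v(s)=\mathbb E\log J(F^k_\omega,s)-k\chi$ has zero mean for $\mu_O|_I$. By contraction, $u(s)=\sum_{j\ge0}\mathbb E\,v(F^{jk}_\omega s)$ converges and is Lipschitz. It satisfies
$$\mathbb E\log J(F^n_\omega,s)=n\chi+u(s)-\mathbb E\,u(F^n_\omega s).\tag{13}$$

Fix a multiple $n$ of $k$ such that every $F=F^n_\omega$ contracts $I$ by a factor of at most $\frac14$, and $\log J(f^n,\cdot)\ge2\|u\|_\infty+4$. Choose $\alpha\in(0,1)$ with $(\frac12\min J)^\alpha\ge\frac34$. Consider the region
$$\mathcal C=\{(s,y):y\ne0,\ \operatorname{dist}(s,I)\le|y|^\alpha\},$$
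and let $\bar s$ be the point of $I$ nearest to $s$.

The smooth function $s\mapsto(y\circ F)(s,0)$ vanishes on $I$, so it is flat at the endpoints of $I$, uniformly in $\omega$. On $\mathcal C$ it is therefore $O(y^2)$. For $(s,y)\in\mathcal C$ with $y$ small, the image $(s',y')=F(s,y)$ thus satisfies
$$|s'-F\bar s|\le\tfrac12|y|^\alpha+C|y|\le\tfrac34|y|^\alpha,\qquad |y'|=J(F,\bar s)\,|y|\,\big(1+O(|y|^\alpha)\big).$$
By the choice of $\alpha$, the image lies in $\mathcal C$.

Put $\mathcal L=-\log|y|-u(\bar s)$ and $\mathcal C_r=\mathcal C\cap\{\mathcal L\ge r\}$. For large $r$ and $x\in\mathcal C_r$, the increment $\mathcal L(Fx)-\mathcal L(x)$ is uniformly bounded. Moreover,
$$\mathbb E[\mathcal L(Fx)-\mathcal L(x)]=-n\chi+O(e^{-\alpha r}),\qquad\mathbb P\big(\mathcal L(Fx)\le\mathcal L(x)-2\big)\ge c.\tag{14}$$
The first estimate follows from (13). The second comes from $\omega$ near $0$. The constants do not depend on $r$.

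(i) Let $\nu$ be stationary. Put $h=\mathcal L-r$ on $\mathcal C_r$ and $h=0$ elsewhere. The increments of $\min(h,j)$ under $F$ are bounded below uniformly in $j$, and they have mean zero under $\nu$. By Fatou's lemma,
$$\int\mathbb E[h(Fx)-h(x)]\,d\nu\le0 .$$
Outside $\mathcal C_r$ the integrand is nonnegative. On $\mathcal C_r$,
$$h(Fx)-h(x)=\mathcal L(Fx)-\mathcal L(x)+\big(r-\mathcal L(Fx)\big)^+ .$$
Since $\chi\le0$, (14) gives
$$c\,\nu(\mathcal C_r\setminus\mathcal C_{r+1})\le Ce^{-\alpha r}\nu(\mathcal C_r).$$
Summing over $r=r_0,r_0+1,\dots$ yields $c\,\nu(\mathcal C_{r_0})\le Ce^{-\alpha r_0}\nu(\mathcal C_{r_0})$. So $\nu(\mathcal C_{r_0})=0$ for large $r_0$. This set has nonempty interior, so $\nu$ does not have full support.

(ii) For large $r_0$, the function $\mathcal L$ has bounded increments and uniformly positive drift on $\mathcal C_{r_0}$. By Azuma's inequality there is $r_1>r_0$ such that, from any point of $\mathcal C_{r_1}$, with probability at least $\frac12$ the $n$-step chain stays in $\mathcal C_{r_0}$ and $\mathcal L$ grows linearly. On that event $X_j$ approaches $I(O)$ exponentially.

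For small $y_0$, the open set $\operatorname{int}I\times(-y_0,y_0)$ lies in $\mathcal C_{r_1}\cup I$ and has positive $\mu_O$-measure. If an empirical limit charges $I(O)$, this set is visited infinitely often. Apply (Z). ∎

### 5.6 Conclusion

**Part 2.** If there is no trap, every coefficient in (9) is positive. So for $m$-a.e. $x$, almost surely no empirical limit is carried by $K$. Apply Lemma 7(i) and (ii).

**Part 3.** If there is a trap, Lemmas 7 and 10(i) show that $\mu_*$ does not exist and that every stationary measure is carried by $I(\Lambda)$. Consider an orbit for which the conclusions of Lemmas 9 and 10(ii) hold.

If one of its empirical limits charges some $I(O)$ with $\chi(O)<0$, then the orbit converges to $I(O)$, and its only empirical limit is $\mu_O$. Otherwise all terms of (9) are nonnegative, hence zero. Every empirical limit is then a convex combination of the $\mu_O$ with $\chi(O)=0$.

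**Part 4.** If $\Lambda$ is a single trap $O$, every stationary measure is carried by $I(O)$, so it equals $\mu_O$.

Conversely, suppose the stationary measure is unique and singular. By part 2 there is a trap $O$, and $O\in\mathcal O$. If $\Lambda\ne O$, then by (7) the set $I(\Lambda\setminus O)$ is nonempty, compact, disjoint from $I(O)$, and mapped into itself by every $F_t$. It carries a second stationary measure, which is a contradiction. ∎

### Proof of Corollary 4

Here $\Lambda=\{0\}$ and $I(0)=[-a,a]\times\{0\}$. Orient $V$ so that $V=\partial_x$ on this segment. There $\operatorname{div}V=-x/\sigma^2$, so
$$\log N(F_t,(x,0))=\log\lambda-\frac{(x/\lambda+t)^2-(x/\lambda)^2}{2\sigma^2}.$$
Since $\mathbb Et=0$ and $\mathbb Et^2=\varepsilon^2/3$,
$$\chi(\{0\})=\log\lambda-\frac{\varepsilon^2}{6\sigma^2}.$$
Apply Theorem 3, with $\varepsilon_1=\infty$. ∎

Above the threshold, Lemma 10(ii) also gives almost sure exponential convergence to the segment from every initial point.

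Theorems 1 and 2 do not conflict with the stochastic stability theorems of [12, 13], which assume nondegenerate noise or smoothly small random maps.
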